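\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ppn}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tmix}{t_\textup{mix}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ind}[1]{\mathbf{1}\{#1\}}

\title{Cutoff for hypergraph independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Glauber dynamics for uniform independent sets of an $n$-vertex hypergraph of bounded degree and edge size has cutoff, with a window of length $O(n)$, whenever $\sum_{e\ni v}2^{-|e|/2}\le 1/20$ for every vertex $v$. For $k$-uniform hypergraphs of maximum degree $\Delta$ the condition is $\Delta\le 2^{k/2}/20$, which is within a constant factor of the hardness bound. This sharpens the $O(n\log n)$ mixing bound of Hermon, Sly and Zhang. For linear hypergraphs and large $k$ we obtain cutoff when $\Delta\le(1-\epsilon)2^{k-1}/k$.
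\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the manner in which the Glauber dynamics on the independent sets of a hypergraph approaches equilibrium. An independent set of $H=(V,F)$ is a set of vertices containing no edge of $F$. In each step the dynamics picks a uniform vertex and tries, with equal probabilities, to remove it or to add it. Its stationary law $\pi$ is uniform. Writing $P$ for the transition matrix, we set
\[
d_x(t)=\|P^t(x,\cdot)-\pi\|_{\mathrm{TV}},\qquad
\tmix(\eta)=\min\{t:\max_x d_x(t)\le\eta\}.
\]
A sequence of chains has \emph{cutoff} if $\tmix(\eta)/\tmix(1-\eta)\to1$ for every $\eta\in(0,1)$.

Suppose that $H$ is $k$-uniform, with $n$ vertices and maximum degree $\Delta$. Path coupling gives $\tmix=O(n\log n)$ for $\Delta$ linear in $k$ \cite{BDK}. Hermon, Sly and Zhang \cite{HSZ} proved the same bound for $\Delta\le c_02^{k/2}$, where $c_0$ is a small absolute constant. For \emph{linear} hypergraphs, in which two edges share at most one vertex, they reached $\Delta\le c_02^k/k^2$. The first range has the right order, since approximate counting is NP-hard for $\Delta\ge5\cdot2^{k/2}$ \cite{BGGGS}. These results determine the mixing time only up to a constant factor, and they do not say whether the convergence is abrupt.

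We show that it is. Call two distinct vertices \emph{neighbours} if they lie in a common edge. Call $H$ \emph{almost linear} if no two edges share three vertices and no two vertices lie in three common edges.

\begin{thm}\label{t:main}
Let $H$ be a hypergraph on $n\ge2$ vertices in which every vertex has at most $D$ neighbours. Assume one of the following, and define $c$ accordingly.
\begin{enumerate}[1.]
\item $\sum_{e\ni v}2^{-|e|/2}\le 1/20$ for every vertex $v$. Put $c=1/1000$.
\item $H$ is $k$-uniform and almost linear, and $\Delta\le(1-\epsilon)2^{k-1}/k$, where $\epsilon\in(0,1)$ and $k\ge k_0(\epsilon)$. Put $c=\epsilon/4$.
\end{enumerate}
There is $C=C(D,c)$ such that for every initial state $x$ and all integers $s,t\ge0$,
\begin{equation}\label{e:main}
d_x(t+s)^2\,\big(1-d_x(t)\big)\le Ce^{-cs/n}.
\end{equation}
Moreover, for each $\eta\in(0,1/2)$ there is $C_\eta=C_\eta(D,c)$ such that
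\begin{gather}
\tmix(\eta)-\tmix(1-\eta)\le C_\eta n,\label{e:window}\\
\tfrac12n\log n-C_\eta n\le\tmix(1-\eta)\le\tmix(\eta)\le c^{-1}n\log n+C_\eta n.\label{e:location}
\end{gather}
In particular, for fixed $D$ and $c$ the dynamics has cutoff as $n\to\infty$.
\end{thm}

No assumption is made on the girth, the growth or the symmetry of $H$. Part 1 allows edges of different sizes, an extension anticipated in \cite{HSZ}. Part 2 gains a factor of order $k$ over the linear case of \cite{HSZ}. It also covers random regular hypergraphs, for which $O(n\log n)$ mixing was shown in \cite{HSZ} when $\Delta\le c_02^k/k$.

\begin{cor}\label{c:regular}
Fix $\epsilon$, $k$ and $\Delta$ as in part 2. With probability tending to one, a uniformly random $\Delta$-regular $k$-uniform hypergraph on $n$ vertices satisfies \eqref{e:main}--\eqref{e:location}.
\end{cor}

Several later works are related to \cite{HSZ}. Qiu, Wang and Zhang \cite{QWZ} built a perfect sampler from the systematic scan. It allows edges of different sizes, and for linear hypergraphs it reaches $\Delta\le(1-\epsilon)2^k/(4k^2)$. Algorithms for general constraint systems at the optimal local lemma scale appear in \cite{LWYZZ,JMP}; they do not address the mixing of the Glauber dynamics. Helmuth, Perkins and Sarantis \cite{HPS} proved uniqueness of the Gibbs measure on linear hypergraphs for $\Delta\le2^{k-1}/(k-1)+1$, and conjectured that efficient sampling is possible up to that bound. The range in part 2 matches theirs asymptotically.

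For spin systems, Lubetzky and Sly proved cutoff on lattices \cite{LS13}, and for the high-temperature Ising model on all graphs of bounded degree \cite{LS17}. The first argument uses the slow growth of the lattice and the second uses monotonicity. Sly and Yang \cite{SY} recently carried out information percolation for the non-monotone Potts model on tori. Another approach, initiated by Salez \cite{Salez}, deduces cutoff from concentration out of equilibrium. In particular, Pedrotti and Salez \cite{PS} bound the window by the inverse of a local Poincar\'e constant. Our chain is not monotone and lives on an arbitrary geometry, and worst-case couplings of it do not contract in one step. We do not verify the hypothesis of \cite{PS}, but use a weaker variance bound which percolation can supply.

Theorem~\ref{t:main} falls short of a complete picture in two respects. We locate the cutoff only within the constant factor in \eqref{e:location}. Also, our degree bounds do not meet the hardness bounds: a constant factor remains in part 1, and a factor of order $k$ remains in part 2 \cite{QW}.

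\subsection{Proof outline}
The main step is to show that for every $f$ with values in $[0,1]$,
\begin{equation}\label{e:outline}
\Var_x\big(P^sf(X_t)\big)\le Ce^{-cs/n},\qquad\text{uniformly in $x$ and $t$}.
\end{equation}
The same bound then holds under $\pi$. If the law of $X_t$ overlaps $\pi$, the two values around which $P^sf$ concentrates must be close, and this gives \eqref{e:main}.

To prove \eqref{e:outline} we condition on the last $m$ updates. The final state then depends only on a random set of coordinates, the \emph{update support} of \cite{LS13}. This set contains any given vertex with probability $O(e^{-cm/n})$. The preceding $n$ steps smooth the conditioned function. We prove that its squared gradients then have a bounded sum, even after they are weighted exponentially in the distance from the support. This is a localised reverse Poincar\'e inequality, obtained by semigroup interpolation as in \cite{BGL}. Averaging over the support gains the factor $e^{-cm/n}$, much as low revealment limits Fourier weight in \cite{SS}. The argument occupies Section~\ref{s:cutoff}.

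Sections~\ref{s:general} and~\ref{s:linear} bound the spread of a single discrepancy. Domination by a product chain, activations and the shortening of paths all come from \cite{HSZ}; see also \cite{QWZ,HPS}. We shorten paths with respect to whole intervals of occupancy, so that the first moment factors over vertices. In the linear case we allow shortcuts only between long blocks of the path, which saves the factor $k$.

\section{Preliminaries}

\subsection{Definition of the model}
All edges have at least two vertices, and we take $D\ge2$. Note that $|e|\le D+1$. We write $u\sim v$ for neighbours and $\dist$ for the resulting graph distance. The family $\Omega$ of independent sets is closed under taking subsets.

An \emph{update} is a vertex $v$ with a \emph{mark} in $\{0,1\}$. Mark $0$ removes $v$. Mark $1$ adds $v$, unless some edge $e\ni v$ has $e\setminus\{v\}$ contained in the current state. The chain $(X_t)$ applies independent uniform updates. Let $x^v$ be the symmetric difference of $x$ and $\{v\}$. Then $P(x,x^v)=1/(2n)$ whenever $x^v\in\Omega$, and $P(x,x)\ge1/2$. For $g:\Omega\to\mathbb R$ put
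\[
\nabla_vg(x)=\begin{cases}g(x^v)-g(x)&\text{if }x^v\in\Omega,\\0&\text{otherwise,}\end{cases}
\qquad \Gamma(g)=\sum_v(\nabla_vg)^2 .
\]
The increment $g(X_1)-g(x)$ has second moment $\Gamma(g)(x)/(2n)$ and vanishes with probability at least $1/2$. By Cauchy--Schwarz, its variance is at least half its second moment. The martingale decomposition of $g(X_m)$ therefore gives
\begin{equation}\label{e:var}
\frac{S}{4n}\le\Var_x\big(g(X_m)\big)\le\frac{S}{2n},
\qquad S=\sum_{j=0}^{m-1}\E_x\big[\Gamma(P^{m-1-j}g)(X_j)\big].
\end{equation}
We also use the following inequality for a probability measure $\nu$ on $\Omega$:
\begin{equation}\label{e:overlap}
\big(1-\|\nu-\pi\|_{\mathrm{TV}}\big)\,(\nu g-\pi g)^2\le2\Var_\nu g+2\Var_\pi g .
\end{equation}
To see it, integrate $(\nu g-\pi g)^2\le2(g-\nu g)^2+2(g-\pi g)^2$ against $\min(\nu,\pi)$.

\subsection{Grand coupling and discrepancies}
Fix one infinite sequence of independent uniform updates. Let $\Phi_m:\Omega\to\Omega$ be the map that applies the first $m$ of them. Let $\cD_m(v)$ be the set of vertices at which $\Phi_{m'}(x)$ and $\Phi_{m'}(x^v)$ differ for some $m'\ge m$ and some $x$ with $x,x^v\in\Omega$. The condition that we need is
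\begin{equation}\label{e:decay}
\E|\cD_m(v)|\le Ae^{-cm/n}\qquad\text{for all $v\in V$ and $m\ge0$.}
\end{equation}
Theorem~\ref{t:main} is the combination of the next two statements.

\begin{thm}\label{t:criterion}
If every vertex of $H$ has at most $D$ neighbours and \eqref{e:decay} holds, then \eqref{e:main}--\eqref{e:location} hold with constants depending only on $D$, $A$, $c$ and $\eta$.
\end{thm}

\begin{ppn}\label{p:decay}
Under either hypothesis of Theorem~\ref{t:main}, \eqref{e:decay} holds with $A=A(D,c)$.
\end{ppn}

\subsection{Activations and active paths}
We prove Proposition~\ref{p:decay} in continuous time. Each vertex is updated at the times of its own rate-one Poisson process, with independent uniform marks. The \emph{free process} $Y_t\subseteq V$ obeys every update, including those that complete an edge. It is right-continuous. If $Y_0=V$, then $Y_t$ contains every copy of the Glauber dynamics driven by the same updates.

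\begin{dfn}
An \emph{activation} is a triple $(e,u,t)$ such that $u\in e\in F$, the vertex $u$ is updated with mark $1$ at time $t$, and $e\subseteq Y_t$. An \emph{active path} from $u_0\in Y_0$ is a sequence of activations $(e_i,u_i,t_i)_{1\le i\le\ell}$, with $\ell\ge0$ and $0=t_0<t_1<\dots<t_\ell$, such that for every $i$,
\[
u_{i-1}\in e_i\setminus\{u_i\}\quad\text{and}\quad u_{i-1}\text{ is not updated in }(t_{i-1},t_i].
\]
It \emph{reaches} $(u_\ell,t)$ if $t\ge t_\ell$ and $u_\ell$ is not updated in $(t_\ell,t]$. Let $\cR_T(u_0)$ be the set of $u$ such that an active path from $u_0$ reaches $(u,t)$ for some $t\ge T$. This set is empty if $u_0\notin Y_0$.
\end{dfn}

\begin{lem}\label{l:burnin}
Let $p\in(1/2,1)$. Suppose that
\begin{equation}\label{e:reach}
\E|\cR_T(u_0)|\le A'e^{-cT}\qquad\text{for all $u_0\in V$ and $T\ge0$}
\end{equation}
whenever $Y_0$ contains the vertices independently, each with probability at most $p$. Then \eqref{e:decay} holds with $A=A(A',D,p,c)$.
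\end{lem}

\begin{proof}
Take $Y_0=V$ and run the dynamics from $x$ and from $x^v$. Suppose that the two copies differ at $u$ at time $t$. If $u$ has not been updated, then $u=v$. Otherwise its last update had mark $1$, and at that moment some $e\ni u$ had $e\setminus\{u\}$ contained in exactly one copy. This gives an activation, and a vertex of $e\setminus\{u\}$ at which the copies already differed. Iterating, we find an active path from $v$ that reaches $(u,t)$. Hence $\cD_{N(T)}(v)\subseteq\cR_T(v)$, where $N(T)$ is the number of updates up to time $T$.

The variable $N(T)$ is independent of the sequence of vertices and marks. Also $\cD_m(v)$ decreases in $m$, and $\P(N(m/n)\le m)\ge1/2$. Therefore $\E|\cD_m(v)|\le2\,\E|\cR_{m/n}(v)|$.

Define $T_0$ by $(1+e^{-T_0})/2=p$, and cut an active path at time $T_0$. The first part consists of chronologically ordered updates at vertices $u_1,\dots,u_i$ with $v\sim u_1\sim\dots\sim u_i$. The rest is an active path from $u_i$ for the process restarted at $T_0$. We sum over first parts using the multivariate Mecke formula \cite[Theorem~4.4]{LP}. This formula computes the expected sum over tuples of distinct Poisson points by integrating over tuples inserted into the process. The first parts have total mass at most $\sum_i(DT_0)^i/i!=e^{DT_0}$. After any such insertion, with uniform marks, $Y_{T_0}$ still contains the vertices independently with probabilities at most $p$. Thus
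\[
\E|\cR_T(v)|\le e^{DT_0}A'e^{-c(T-T_0)}\qquad(T\ge T_0).
\]
The expected number of vertices reached before $T_0$ is at most $e^{DT_0}$, which covers $T<T_0$.
\end{proof}

\subsection{Runs and the weight of a list}\label{s:weights}
Let $Y_0$ be as in Lemma~\ref{l:burnin}, and condition on $u_0\in Y_0$. A \emph{run} is a vertex $w$ together with a maximal time interval on which $w\in Y_t$. An activation $(e,u,t)$ \emph{uses} the vertices of $e$, and it uses their runs at time $t$. The \emph{root} $a_0=(e_0,u_0,t_0)=(\{u_0\},u_0,0)$ uses $u_0$ and its initial run. A \emph{list} is a sequence $a_0,a_1,\dots,a_\ell$, where the $a_j=(e_j,u_j,t_j)$ with $j\ge1$ are activations with increasing times.

We shall count lists subject to conditions of the following form. For each $j\ge1$ and $w\in e_j$, we may restrict the updates of $w$ between its previous use in the list and time $t_j$. Apply the Mecke formula to the updates $(u_j,t_j)$. The vertices evolve independently, and each is known to be in $Y$ at each of its uses. By the Markov property, the expected number of lists is at most an integral over $t_1<\dots<t_\ell$, summed over the discrete choices, of a product with one factor for each pair $(j,w)$.

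If $w\ne u_j$ is used for the first time, its factor is at most $p$. If $w\ne u_j$ was last used $r$ time units earlier, its factor is as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
\text{condition}&\text{none}&\text{same run}&\text{different run}&\text{not updated}&\text{updated}\\\hline
\text{factor}&\frac12(1+e^{-r})&e^{-r/2}&\frac12(1-e^{-r/2})^2&e^{-r}&\frac12(1-e^{-r})
\end{array}
\]
The factor of $u_j$ is the intensity $\frac12$. It is multiplied by $e^{-r/2}$ if we require the same run, and by $1-e^{-r/2}$ if we require a different run.

Fix $c\le1/2$. The \emph{weight of step $j$} is the product of its factors times $e^{c\tau}$, where $\tau=t_j-t_{j-1}$. The weight of a list is the product of the weights of its steps. The \emph{total weight} $W$ of a family of lists is obtained by summing and integrating over all choices. A given run used by $a_\ell$ lasts beyond $T$ with conditional probability $\min(1,e^{-(T-t_\ell)/2})\le e^{-c(T-t_\ell)}$. Consequently,
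\begin{equation}\label{e:first}
\E\,\#\{(\text{list},\ \text{run used by its last element and lasting beyond }T)\}\le(D+1)\,We^{-cT}.
\end{equation}

\section{From decay of discrepancies to cutoff}\label{s:cutoff}
Here we prove Theorem~\ref{t:criterion}. The letter $C$ denotes constants depending only on $D$, $A$ and $c$.

\subsection{Two local estimates}
The first estimate says that deleting a vertex cannot make a state much less likely.

\begin{lem}\label{l:delete}
For $0\le j<n$, $x,y\in\Omega$ and $v\in y$,
\[
P^j(x,y)\le\frac{4e^Dn}{j+1}\,P^{j+1}(x,y\setminus\{v\}).
\]
\end{lem}

\begin{proof}
Write $z'=z\setminus\{v\}$. Deleting $v$ from a state affects which flips are allowed only at neighbours of $v$. Hence $P(z,z)\le P(z',z')+D/(2n)\le(1+D/n)P(z',z')$. Consider a trajectory of at most $n$ steps along which $v$ is always present. Deleting $v$ throughout gives another valid trajectory, and reduces its probability by a factor of at most $e^D$.

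Split the trajectories $(x_0,\dots,x_j)$ from $x$ to $y$ into two classes. Let $Q_1$ be the probability of those in which $v$ is always present. For each $0\le i\le j$, such a trajectory yields $(x_0,\dots,x_i,x_i',\dots,x_j')$, and all the resulting trajectories are distinct. So
\[
\frac{j+1}{2n}\,e^{-D}Q_1\le P^{j+1}(x,y').
\]

Let $Q_2$ be the probability of the others. If $v$ is added for the last time at step $i$, pass to $(x_0,\dots,x_{i-1},x_i',\dots,x_j')$. One flip has become a holding step, so the probability is multiplied by at least $ne^{-D}$. Each new trajectory arises at most $n$ times. So $Q_2\le e^DP^j(x,y')\le2e^DP^{j+1}(x,y')$. Adding the two bounds proves the lemma.
\end{proof}

\begin{lem}\label{l:commute}
For every $g$, $v$ and $x\in\Omega$,
\[
|\nabla_vPg(x)|\le P|\nabla_vg|(x)+\frac1{2n}\sum_{u\sim v}\Big(|\nabla_vg(x)|+|\nabla_ug(x)|+\Ind{v\in x}\,|\nabla_ug(x\setminus\{v\})|\Big).
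\]
\end{lem}

\begin{proof}
We may assume $x^v\in\Omega$. Since $Pg=g+\frac1{2n}\sum_u\nabla_ug$,
\[
\nabla_vPg(x)-P\nabla_vg(x)=\frac1{2n}\sum_u\Big(\nabla_ug(x^v)-\nabla_ug(x)-\nabla_u\nabla_vg(x)\Big).
\]
The term of $u$ vanishes if $x^u$ and $(x^v)^u$ are both in $\Omega$ or both outside it. This is always so unless $u\sim v$. If only $x^u$ is in $\Omega$, the term is $\nabla_vg(x)-\nabla_ug(x)$. If only $(x^v)^u$ is in $\Omega$, the term is $\nabla_ug(x^v)$, and $v\in x$ because $\Omega$ is closed under subsets.
\end{proof}

\subsection{A localised reverse Poincar\'e inequality}

\begin{ppn}\label{p:reverse}
Let $G:\Omega\to[0,1]$ and $\Lambda\subseteq V$ satisfy $\nabla_vG\equiv0$ for $v\notin\Lambda$. Then $\nabla_vP^nG\equiv0$ when $\dist(v,\Lambda)=\infty$, and for every $x\in\Omega$,
\[
\sum_{v:\,\dist(v,\Lambda)<\infty}(2D)^{\dist(v,\Lambda)}\big(\nabla_vP^nG(x)\big)^2\le C.
\]
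\end{ppn}

\begin{proof}
For $0\le j\le n$ put $\nu_j=P^j(x,\cdot)$ and
\[
z_v(j)=\|\nabla_vP^{n-j}G\|_{L^2(\nu_j)}.
\]
Thus $z_v(0)=|\nabla_vP^nG(x)|$, and $z_v(n)=0$ for $v\notin\Lambda$. Write $\|\cdot\|$ for the Euclidean norm on vectors indexed by vertices. Since $\Var_x(G(X_{n+1}))\le1/4$, the lower bound in \eqref{e:var} gives
\begin{equation}\label{e:budget}
\sum_{j=0}^n\|z(j)\|^2\le n.
\end{equation}

For $j<n$, apply Lemma~\ref{l:commute} to $g=P^{n-j-1}G$ and take norms in $L^2(\nu_j)$. By Jensen's inequality the first term on the right has norm at most $z_v(j+1)$. For the next two we use $\nu_j\le2\nu_{j+1}$, and for the last we use Lemma~\ref{l:delete}. The result is
\begin{equation}\label{e:rec}
z_v(j)\le z_v(j+1)+C\alpha_j\sum_{u:\,\dist(u,v)\le1}z_u(j+1),
\qquad\alpha_j=\frac1{\sqrt{n(j+1)}}.
\end{equation}
In particular $z$ vanishes on components that miss $\Lambda$, and we discard these.

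Set $\theta_v=(2D)^{\dist(v,\Lambda)/2}$, and define
\[
\zeta_v(j)=\begin{cases}\theta_vz_v(j)&v\notin\Lambda,\\(1-j/n)\,z_v(j)&v\in\Lambda.\end{cases}
\]
Then $\zeta(n)=0$, and we must bound $\|\zeta(0)\|$. Neighbouring values of $\theta$ differ by a factor of at most $\sqrt{2D}$. So \eqref{e:rec} implies
\[
\|\zeta(j)\|\le\|\zeta(j+1)\|+\tfrac1n\|z(j+1)\|+C\alpha_j\big\|(\theta_vz_v(j+1))_v\big\|.
\]
If $j+1\le n/2$, the last norm is at most $2\|\zeta(j+1)\|$. Otherwise it is at most $\|\zeta(j+1)\|+\|z(j+1)\|$, and $\alpha_j\le2/n$. In both cases
\[
\|\zeta(j)\|\le(1+C\alpha_j)\|\zeta(j+1)\|+\tfrac Cn\|z(j+1)\|.
\]
As $\sum_{j<n}\alpha_j\le2$, iteration gives $\|\zeta(0)\|\le\frac Cn\sum_{j=1}^n\|z(j)\|$. This is at most $C$ by Cauchy--Schwarz and \eqref{e:budget}.
\end{proof}

\begin{ppn}\label{p:variance}
Assume \eqref{e:decay}. For every $f:\Omega\to[0,1]$, every $x\in\Omega$ and all $s,t\ge0$,
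\[
\Var_x\big(P^sf(X_t)\big)\le Ce^{-cs/n},\qquad\Var_\pi(P^sf)\le Ce^{-cs/n}.
\]
\end{ppn}

\begin{proof}
Fix $m\ge0$. Put $G=f\circ\Phi_m$ and $\Lambda=\{v:\cD_m(v)\ne\varnothing\}$. This random pair satisfies the hypothesis of Proposition~\ref{p:reverse}, and $P^{m+n}f=\E[P^nG]$. At most $D^i$ vertices lie at distance $i$ from $v$. So by \eqref{e:decay},
\[
\E\big[(2D)^{-\dist(v,\Lambda)}\big]\le\sum_u(2D)^{-\dist(u,v)}\,\P(u\in\Lambda)\le2Ae^{-cm/n}.
\]
By Cauchy--Schwarz, for every $y\in\Omega$,
\[
\big(\nabla_vP^{m+n}f(y)\big)^2\le2Ae^{-cm/n}\,\E\Big[(2D)^{\dist(v,\Lambda)}\big(\nabla_vP^nG(y)\big)^2;\ \dist(v,\Lambda)<\infty\Big].
\]
Summing over $v$ and using Proposition~\ref{p:reverse}, we get $\Gamma(P^{m+n}f)\le Ce^{-cm/n}$ everywhere on $\Omega$. For $s\ge n$, \eqref{e:var} now yields
\[
\Var_x\big(P^sf(X_t)\big)\le\frac1{2n}\sum_{m\ge s-n}Ce^{-cm/n}\le Ce^{-cs/n}.
\]
For $s<n$ the bound is trivial. Letting $t\to\infty$ gives the bound under $\pi$.
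\end{proof}

\subsection{Proof of Theorem~\ref{t:criterion}}
Choose an indicator function $f$ with $d_x(t+s)=P^{t+s}f(x)-\pi f$. Apply \eqref{e:overlap} to $\nu=P^t(x,\cdot)$ and $g=P^sf$. Together with Proposition~\ref{p:variance}, this is \eqref{e:main}. Taking $t=\tmix(1-\eta)$ and $s=\lceil c^{-1}n\log(C/\eta^3)\rceil$ gives \eqref{e:window}.

Single flips connect $\Omega$, so $\Phi_m$ is constant when all the sets $\cD_m(v)$ are empty. Hence $\max_xd_x(m)\le nAe^{-cm/n}$, which is the upper bound in \eqref{e:location}.

For the lower bound we use positivity of the spectrum, in the spirit of \cite{HS}. Let $\sigma_v(y)=\Ind{v\in y}$ and $q_v=\pi\sigma_v$. Given the rest of the configuration, any vertex is absent with probability at least $1/2$. It is present with probability $1/2$ if its neighbours are all absent. So $2^{-D-1}\le q_v\le1/2$. The Dirichlet form of $\sigma_v$ is $q_v/(2n)\le\Var_\pi(\sigma_v)/n$. Since $P$ is symmetric with spectrum in $[0,1]$, Jensen's inequality gives
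\[
\operatorname{Cov}_\pi(\sigma_v,P^m\sigma_v)\ge(1-1/n)^m\Var_\pi(\sigma_v)\ge2^{-D-2}(1-1/n)^m.
\]
Summing over $v$, we find a state $x$ for which $h=\sum_v(\sigma_v(x)-q_v)\sigma_v$ satisfies
\[
P^mh(x)-\pi h\ge2^{-D-2}\,n\,(1-1/n)^m.
\]
By \eqref{e:decay}, $|\nabla_vP^jh|\le Ae^{-cj/n}$ for all $v$ and $j$. So \eqref{e:var} bounds the variance of $h$ by $Cn$ under $P^m(x,\cdot)$, and in the limit under $\pi$. Now \eqref{e:overlap} gives $1-d_x(m)\le Cn^{-1}e^{2m/(n-1)}$. The lower bound in \eqref{e:location} follows.\qed

\section{General hypergraphs}\label{s:general}
In this section we prove \eqref{e:reach} under the first hypothesis of Theorem~\ref{t:main}. We take $c=1/1000$ and define $p$ by $(2p)^{D+1}=1.01$.

\subsection{Reduced lists}
Two elements of a list \emph{share} a run if both use it.

\begin{dfn}
A list is \emph{reduced} if, for every $j\ge1$,
\begin{enumerate}[\quad(R1)]
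\item $a_j$ shares a run with $a_{j-1}$;
\item $a_j$ shares no run with $a_0,\dots,a_{j-2}$;
\item the run of $u_j$ at time $t_j$ is not used by $a_{j-1}$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{l:reduced}
If an active path from $u_0$ reaches $(u,t)$, then the run of $u$ at time $t$ is used by the last element of a reduced list.
\end{lem}

\begin{proof}
We use induction on the length of the path, building the list from activations on the path. For length zero take the root. Suppose that the list for some initial part of the path has been built, and let $b=(e,u,t')$ be the next activation. It shares a run with the last element of the list. Let $a_i$ be the first element with which it shares a run. If $a_i$ uses the run of $u$ at time $t'$, take $a_0,\dots,a_i$. Otherwise take $a_0,\dots,a_i,b$.
\end{proof}

For a reduced list, let $M_j$ be the set of vertices whose runs are shared by $a_j$ and $a_{j-1}$. Put $N_j=e_j\setminus M_j$ and $N_0=\{u_0\}$. The three conditions give
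\[
\varnothing\ne M_j\subseteq N_{j-1},\qquad u_j\in N_j.
\]
Each vertex of $N_j$ is either used for the first time, or is in a different run from the one at its previous use. We count lists together with the sets $M_j$, so the conditions have the form allowed in Section~\ref{s:weights}.

\subsection{Recursion of one step}
For $r\ge1$ let $\phi(r)=2^{r/2}/r$.

\begin{lem}\label{l:step}
Given the first $j-1$ steps, the total weight of step $j$, with each choice multiplied by $\phi(|N_j|)$, is at most $0.92\,\phi(|N_{j-1}|)$.
\end{lem}

\begin{proof}
Write $N=N_{j-1}$ and $r=|N|$. Fix the edge $e=e_j$, and put $k=|e|$ and $g=|e\cap N|$, so that $1\le g\le r$. Fix also $M_j\subseteq e\cap N$, of size $m=g-i\ge1$. Let $y=e^{-\tau/2}$.

The vertices of $M_j$ contribute $y^m$. Each vertex of $e\setminus N$ contributes at most $p$, whether or not it is $u_j$. Each of the remaining $i$ vertices contributes $(1-y)^2/2$, or $(1-y)/2$ if it is $u_j$. There are $k-m$ choices of $u_j$. Summed over these choices, the product of the factors is at most
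\[
1.01\,(k-m)\,2^{-(k-m)}\,y^m(1-y)^{q-1},\qquad q=\max(2i,1).
\]
Multiply by $\phi(k-m)e^{c\tau}$ and integrate, using $e^{c\tau}\,|d\tau|=2y^{-1-2c}\,dy$. In terms of the Beta function, the result is at most
\[
2.02\cdot2^{-(k-m)/2}B(m-2c,q)\le2.02\cdot2^{-k/2}\,2^{(g-i)/2}(1-2c)^{-q}B(m,q).
\]
There are $\binom gi$ choices of $M_j$. For $i=0$ we have $B(m,q)=1/g$. For $1\le i<g$,
\[
g\binom giB(g-i,2i)=\frac g{g-i}\prod_{l=1}^{i-1}\frac{i+l}{g+l}\le\frac{(i+1)^2}{2i}\le\frac{i+3}2,
\]
because the middle expression is largest at $g=i+1$. Also $(1-2c)^{-1}\le1.003$ and $2^{-1/2}(1-2c)^{-2}\le0.71$. So the edge $e$ contributes at most
\[
2.02\cdot2^{-|e|/2}\,\frac{g\,s_g}{h(g)},\qquad\text{where}\quad
h(g)=g^22^{-g/2},\quad s_g=1.003+\sum_{i=1}^{g-1}\frac{i+3}2\,(0.71)^i.
\]
The sequence $h$ increases up to $h(6)=4.5$ and then decreases. We have the following upper bounds.
\[
\renewcommand{\arraystretch}{1.2}
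\begin{array}{c|ccccc}
g&1&2&3&4&\ge5\\\hline
s_g&1.01&2.43&3.69&4.76&8.90\\
\max_{r\ge g}h(r)/h(g)&6.37&2.25&1.42&1.13&1.02
\end{array}
\]
Hence $s_g/h(g)\le9.1/h(r)$ for all $g\le r$. By hypothesis, $\sum_e|e\cap N|\,2^{-|e|/2}\le r/20$. The sum over $e$ is therefore at most
\[
2.02\cdot\frac{9.1}{20}\cdot\frac r{h(r)}\le0.92\,\phi(r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:decay}, part 1]
Since $\phi\ge0.9$, Lemma~\ref{l:step} bounds the total weight of reduced lists by $\sum_{\ell\ge0}0.92^\ell\phi(1)/0.9<20$. Lemma~\ref{l:reduced} and \eqref{e:first} give \eqref{e:reach}, and Lemma~\ref{l:burnin} applies.
\end{proof}

\section{Linear and random regular hypergraphs}\label{s:linear}
We now assume the second hypothesis of Theorem~\ref{t:main}. Take $c=\epsilon/4$ and $L=\lceil\log^2k\rceil$, and define $p$ by $(2p)^k=1+\epsilon/4$. Implicit constants are absolute, and $o(1)$ refers to $k\to\infty$.

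On an active path, each edge must contain the previously updated vertex, which leaves at most $\Delta$ choices. After a shortcut it may pass through any of about $k$ vertices. We arrange to pay for this only once in every $L$ steps.

\subsection{Blocks}
Fix a shortest active path $(e_i,u_i,t_i)_i$ from $u_0$ that reaches a given point $(u,t)$. Call $u_{i-1}$ the \emph{entry vertex} of its $i$th activation. The path has the following property.
\begin{equation}\label{e:repeat}
\text{If $e_{i+1}=e_i$, then $u_{i-1}$ is updated in $(t_i,t_{i+1}]$.}
\end{equation}
Indeed, otherwise the $i$th activation could be omitted.

\begin{lem}\label{l:blocks}
There is a list that ends with the last activation of the path (or is the root alone, if the path is empty) and splits into consecutive blocks $B_0=(a_0),B_1,\dots,B_q$ with the following properties for $1\le h\le q$.
\begin{enumerate}[\quad\upshape(B1)]
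\item $B_h$ consists of at most $L$ consecutive activations of the path, and of exactly $L$ if $h<q$.
\item The first element of $B_h$ shares a run with an element of $B_{h-1}$.
\item No element of $B_h$ shares a run with an element of $B_0,\dots,B_{h-2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a block \emph{full} if it is $B_0$ or has $L$ elements. Process the activations of the path in order. The next one, $b$, shares a run with the end of the current list. Let $B_h$ be the first block with which it shares a run, and let $B_q$ be the last block. If $B_q$ is not full and $h\ge q-1$, append $b$ to $B_q$. In every other case $B_h$ is full; discard the blocks after it and start a new block $B_{h+1}$ with $b$. Both operations preserve (B1)--(B3).
\end{proof}

We count such lists with two labels on the first element of each block. One is its entry vertex. The other is a vertex, the \emph{anchor}, whose run it shares with the preceding block. From here on, indices refer to the list.

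\subsection{The weight of a block}
Consider step $j$, belonging to the block $B_h$. Call $e_i$ \emph{recent} if $i<j$ and $a_i$ lies in $B_{h-1}$ or $B_h$. Call a vertex recent if it lies in a recent edge. There are at most $2L$ recent edges, counting $e_0$ when $h=1$. By (B3) and almost linearity:
\begin{enumerate}[\quad(a)]
\item every vertex of $e_j$ that is not recent has factor at most $p$;
\item any edge has at most $4L$ vertices in recent edges other than itself;
\item any vertex lies in at most $4Lk$ edges that contain another recent vertex.
\end{enumerate}
Put $\psi_j=\sqrt k$ if $u_j$ lies in a recent edge other than $e_j$, and $\psi_j=1$ otherwise.

\begin{lem}\label{l:blockstep}
Let $k\ge k_0(\epsilon)$. Given the first $j-1$ steps, the total weight of step $j$, with each choice multiplied by $\psi_j$, is at most $(1-\epsilon/4)\psi_{j-1}$ if step $j$ continues a block. It is at most $k^4$ if step $j$ starts a block.
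\end{lem}

\begin{proof}
Suppose that step $j$ continues a block. Then $u_{j-1}\in e_j\setminus\{u_j\}$, and this vertex is not updated, so it contributes $e^{-\tau}$. Every other recent vertex, apart from $u_j$, contributes at most $(1+e^{-\tau})/2$. We shall use
\begin{equation}\label{e:integral}
\int_0^\infty\tau^ie^{-(1-c)\tau}\Big(\frac{1+e^{-\tau}}2\Big)^{k-3}d\tau=O(k^{-1-i}),\qquad i=0,1.
\end{equation}
There are four cases.
\begin{enumerate}[\quad1.]
\item \emph{The only recent vertex of $e_j$ is $u_{j-1}$.} Here $\psi_j=1$. By (a), the contribution is at most
\[
\frac{\Delta(k-1)\,p^{k-2}}{2(1-c)}\le\frac{(1-\epsilon)(1+\epsilon/4)}{1-\epsilon/4}\le1-\frac\epsilon2.
\]
\item \emph{The edge $e_j$ is not recent, but it contains a second recent vertex.} By (a)--(c), the contribution is $O(Lk^{5/2}p^{k-4L-1})=o(1)$.
\item \emph{The edge $e_j$ is recent and differs from $e_{j-1}$.} This can happen only if $\psi_{j-1}=\sqrt k$. There are at most $2L$ such edges, and by \eqref{e:integral} each choice of $u_j$ has weight $O(1/k)$. By (b), the contribution is $O(L/k)\cdot(k+4L\sqrt k)=O(L)$.
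\item \emph{We have $e_j=e_{j-1}$.} By \eqref{e:repeat}, the entry vertex $w$ of $a_{j-1}$ is updated in $(t_{j-1},t_j]$. The choice $u_j=w$ has weight $O(1/k)$. For any other choice, $w$ contributes at most $\tau$, so the weight is $O(k^{-2})$. The contribution is $O(k^{-1/2})$.
\end{enumerate}
The sum is at most $1-\epsilon/2+o(1)$ if $\psi_{j-1}=1$, and it is $O(L)=o(\sqrt k)$ otherwise. This proves the first assertion.

Now suppose that step $j$ starts a block. There are at most $Lk$ choices of anchor. Runs are intervals, so the anchor is in the same run as at its previous use, which was no later than $t_{j-1}$. Its factor is thus at most $e^{-\tau/2}$, and $\int_0^\infty e^{(c-1/2)\tau}d\tau\le4$. Split the edges through the anchor into those with no other recent vertex, the remaining non-recent edges, and the recent edges. The sum over $e_j$ and $u_j$ is then
\[
O\big(\Delta kp^{k-2}+Lk^2p^{k-4L-1}+Lk\big)=O(Lk).
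\]
There are at most $k$ choices of entry vertex, and $\psi_j\le\sqrt k$. The total is $O(L^2k^{7/2})$, which is at most $k^4$ for large $k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:decay}, part 2]
Since $\psi\ge1$, blocks with $i$ elements have total weight at most $k^4(1-\epsilon/4)^{i-1}$, whatever precedes them. For $i=L$ and $k\ge k_0(\epsilon)$ this is at most $1/2$. So the lists of Lemma~\ref{l:blocks} have total weight at most $1+8k^4/\epsilon$. Now \eqref{e:first} gives \eqref{e:reach}, and Lemma~\ref{l:burnin} applies. This completes the proof of Theorem~\ref{t:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:regular}]
For fixed $k$, $\Delta$ and $R$, with probability tending to one, every ball of radius $R$ in the vertex--edge incidence graph contains at most one cycle \cite[Section~5]{HSZ}. A failure of almost linearity would give a copy of $K_{2,3}$ in that graph. So the hypergraph is almost linear with high probability, and part 2 of Theorem~\ref{t:main} applies with $D=k\Delta$.
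\end{proof}

\begin{thebibliography}{99}
\bibitem{BGL} D.~Bakry, I.~Gentil and M.~Ledoux. \emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.
\bibitem{BGGGS} I.~Bez\'akov\'a, A.~Galanis, L.~A.~Goldberg, H.~Guo and D.~\v{S}tefankovi\v{c}. Approximation via correlation decay when strong spatial mixing fails. \emph{SIAM J. Comput.} 48, 2019.
\bibitem{BDK} M.~Bordewich, M.~Dyer and M.~Karpinski. Path coupling using stopping times and counting independent sets and colorings in hypergraphs. \emph{Random Structures Algorithms} 32, 2008.
\bibitem{HS} T.~P.~Hayes and A.~Sinclair. A general lower bound for mixing of single-site dynamics on graphs. \emph{Ann. Appl. Probab.} 17, 2007.
\bibitem{HPS} T.~Helmuth, W.~Perkins and M.~Sarantis. Percolation on hypergraphs and the hard-core model. arXiv:2307.10105.
\bibitem{HSZ} J.~Hermon, A.~Sly and Y.~Zhang. Rapid mixing of hypergraph independent sets. \emph{Random Structures Algorithms} 54, 2019. arXiv:1610.07999.
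\bibitem{JMP} V.~Jain, C.~Mizgerd and H.~T.~Pham. A general counting and sampling Lov\'asz local lemma. arXiv:2609.23671.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem{LWYZZ} H.~Liu, C.~Wang, Y.~Yin, Y.~Zhang and C.~Zhou. A counting and sampling Lov\'asz local lemma. arXiv:2608.08616.
\bibitem{LS13} E.~Lubetzky and A.~Sly. Cutoff for the Ising model on the lattice. \emph{Invent. Math.} 191, 2013.
\bibitem{LS17} E.~Lubetzky and A.~Sly. Universality of cutoff for the Ising model. \emph{Ann. Probab.} 45, 2017.
\bibitem{PS} F.~Pedrotti and J.~Salez. The local product condition implies cutoff. arXiv:2607.05345.
\bibitem{QW} G.~Qiu and J.~Wang. Inapproximability of counting independent sets in linear hypergraphs. arXiv:2212.03072.
\bibitem{QWZ} G.~Qiu, Y.~Wang and C.~Zhang. A perfect sampler for hypergraph independent sets. arXiv:2205.02050.
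\bibitem{Salez} J.~Salez. Cutoff for non-negatively curved Markov chains. \emph{J. Eur. Math. Soc.} 26, 2024.
\bibitem{SS} O.~Schramm and J.~E.~Steif. Quantitative noise sensitivity and exceptional times for percolation. \emph{Ann. of Math.} 171, 2010.
\bibitem{SY} A.~Sly and S.~Yang. Information percolation and cutoff for Potts Glauber dynamics. arXiv:2608.26259.
\end{thebibliography}
\end{document}
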